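\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathbb H}
\newcommand{\pain}{\partial_\infty}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ch}{\widehat{\mathcal C}}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Nc}{\mathcal N}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title[The asymptotic boundary of a catenoid]{Minimal Hypersurfaces in
$\h^n\times\R$ with the Asymptotic Boundary of a Catenoid}
\author{Claude}
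\date{Autonomous unpublished manuscript}

\begin{abstract}
We study minimal hypersurfaces of $\h^n\times\R$ asymptotic to two horizontal
spheres, without assuming that their ends are graphs. We obtain two
characterizations of the catenoid, and we show that in $\h^2\times\R$ the
asymptotic boundary alone does not characterize it, either among embedded
surfaces or among immersed surfaces with two ends.
\end{abstract}

\maketitle

\section{Introduction}

In this article we ask to what extent a catenoid of $\h^n\times\R$ is determined
by its asymptotic boundary, which consists of two horizontal spheres.

The question goes back to R. Schoen's theorem on Euclidean minimal hypersurfaces
with two ends \cite{Schoen}, and to its hyperbolic counterpart by G. Levitt and
H. Rosenberg \cite{LR}. In $\h^n\times\R$, B. Nelli, R. Sa Earp and E. Toubiana
\cite{NST} proved the following. {\it A connected, complete, immersed minimal
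hypersurface is a catenoid if it has exactly two ends and these are vertical
graphs asymptotic to horizontal spheres.}

For $n=2$, the graph assumption is now known to be automatic for properly
embedded annular ends, by the work of P. Collin, L. Hauswirth and H. Rosenberg
\cite{CHR} and of L. Ferrer, F. Mart\'\i n, R. Mazzeo and M. M. Rodr\'\i guez
\cite[Section 3]{FMMR}. Hence a connected, properly embedded minimal surface of
finite topology with two ends, each asymptotic to a horizontal circle, is a
catenoid. To our knowledge, this is the best result available. For immersed
annular ends, these works only show that the end is a multigraph.

\smallskip
Our first result removes embeddedness for annuli. {\it A properly immersed minimal
annulus in $\h^2\times\R$, asymptotic to two horizontal circles, is a finite
covering of a catenoid} (Theorem \ref{T.annulus}). It is reminiscent of
M. Shiffman's theorem \cite{Shiffman}, but the circles may be covered any number
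of times. In $\R^3$, multiply covered coaxial circles do bound non-rotational
minimal annuli \cite{HR}.

\smallskip
One would like to have no assumption besides the asymptotic boundary. Our second
result shows that this is impossible. {\it For every catenoid of $\h^2\times\R$
there are connected, properly embedded minimal surfaces, of every large genus,
with the same asymptotic boundary. There are also non-rotational, properly
immersed ones with exactly two ends} (Theorem \ref{T.examples}). The embedded
examples have four ends, all of them vertical graphs. Thus, in the theorem of
\cite{NST}, neither the number of ends nor the graph assumption can simply be
omitted.

The examples are obtained by the linearized doubling method of N. Kapouleas
\cite{K}. With P. McGrath \cite{KM}, he extended it to general closed surfaces, and
also doubled the Euclidean catenoid and the critical catenoid. Our surfaces are
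not covered by those results, and we give a complete construction.

\smallskip
Finally we work in all dimensions, with no assumption on the topology or on the
ends. {\it A connected, properly immersed minimal hypersurface asymptotic to two
horizontal spheres has a density at infinity $\Theta$, which is an integer, and it
is a catenoid if and only if $\Theta<3$} (Theorem \ref{T.density}). In
particular, it is a catenoid as soon as it has at most two sheets above a single
divergent sequence of unit balls (Corollary \ref{C.sheets}). Our embedded examples
have $\Theta=4$. We do not know whether $\Theta=3$ occurs (Remark \ref{R.open}).

\section{A characterization of the catenoid among annuli}\label{S.annuli}

We first fix some notation, for any $n\geq2$. Let $\Pr$ be the projection of
$\h^n\times\R$ on $\h^n$, let $t$ be the height, and let $\rho$ be the distance in
$\h^n$ to a fixed origin. Asymptotic boundaries are taken in
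$\overline{\h^n}\times[-\infty,+\infty]$. Points and volumes of an immersed
hypersurface are counted on the abstract manifold.

\begin{definition}
For $h>0$, we denote by $\Mc^n_h$ the set of connected, properly immersed minimal
hypersurfaces $M\subset\h^n\times\R$ without boundary, other than the slices
$\h^n\times\{t\}$, such that $\pain M\subset\pain\h^n\times\{-h,h\}$.
\end{definition}

Let $M\in\Mc^n_h$. The function $t$ is harmonic on $M$. By the maximum principle,
$|t|<h$ and both $h$ and $-h$ are limit values of $t$. The maps
$t:M\to(-h,h)$ and $\Pr:M\to\h^n$ are proper. We set $M^\pm=M\cap\{\pm t>0\}$.

In the rest of this section $n=2$. For $\rho\geq a>0$, set
\[
g_a(\rho)=\int_\rho^\infty\frac{\sinh a}{\sqrt{\sinh^2u-\sinh^2a}}\,du,
\qquad T(a)=g_a(a).
\]
Up to isometries, the catenoids are the surfaces $|t|=T(a)-g_a(\rho)$. The function
$T$ increases from $0$ to $\pi/2$, see \cite{NR} and \cite[Section 2]{FMMR}.

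\begin{lemma}\label{L.decay}
Let $M\in\Mc^2_h$ and $v=h-t$. There is $C_0>1$ such that
$C_0^{-1}\leq v\,e^{\rho}\leq C_0$ on $M^+$.
\end{lemma}

\begin{proof}
Choose $b>1$ such that $M\cap\{t=0\}\subset\{\rho<b\}$ and $v<T(1)$ on
$M^+\cap\{\rho\geq b\}$. Then choose $a<1$ such that $T(a)<v$ on the compact set
$M^+\cap\{\rho=b\}$. On $M^+\cap\{\rho\geq b\}$, the functions $v-g_b(\rho)$ and
$g_a(\rho)-v$ are negative where $\rho=b$ and tend to $0$ at infinity.

Suppose that one of them has a positive maximum. At a maximum point, $M$ touches
a vertical translate of a catenoid from one side. By the maximum principle, the
compact set of maximum points is open in $M$, which is absurd. Hence
$g_a(\rho)\leq v\leq g_b(\rho)$ for $\rho\geq b$. Since
$g_a(\rho)e^\rho\to2\sinh a$ as $\rho\to\infty$, the lemma follows.
\end{proof}

\begin{theo}\label{T.annulus}
Let $M\in\Mc^2_h$ be homeomorphic to an open annulus. Then the immersion of $M$ is
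a finite covering of a catenoid.
\end{theo}

\begin{proof}
Each level set of $t$ is a single regular closed curve. Otherwise its complement
in the annulus would have a relatively compact component, against the maximum
principle. Thus $t$ and its conjugate function $x$ identify $M$ conformally with
$(\R/L\Z)\times(-h,h)$ for some $L>0$.

Write the vertical component of the unit normal as $\tanh\omega$. We use the
following formulas, see \cite{HST} and \cite[Section 2]{HNST}. The metric of $M$
is $\cosh^2\omega\,(dx^2+dt^2)$, the level curves have curvature
$|\partial_t\omega|/\cosh\omega$ in their slices, and
\begin{equation}\label{E.sinh}
\Delta_0\omega=\sinh\omega\cosh\omega,\qquad \Delta_0=\partial_x^2+\partial_t^2 .
\end{equation}

\smallskip\noindent
{\it Claim 1. $|\omega|\to\infty$ uniformly as $t\to\pm h$.}

\smallskip
We treat the upper end and set $v=h-t$. On a disk $|w|<\delta\leq1$, the function
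$\Omega=\log\big(8\delta/(\delta^2-|w|^2)\big)$ satisfies
$\Delta_0\Omega=e^{2\Omega}/16\leq\sinh\Omega\cosh\Omega$, and it is infinite on
the boundary. Comparing $\pm\omega$ with $\Omega$ on disks of the universal cover,
we get $|\omega|\leq\log(8/v)$ for small $v$. Hence, for small $v$, the functions
$U_\pm=\log(24/v)\mp\omega$ satisfy
\[
U_\pm\geq1,\qquad |\Delta_0U_\pm|\leq Cv^{-2}.
\]

Suppose that $\omega$ stays bounded at points $(x_i,h-v_i)$ with $v_i\to0$. Both
$U_+$ and $U_-$ tend to $+\infty$ at these points. Fix $\Lambda>C_0^2$. We apply
Harnack's inequality for Poisson's equation on a bounded number of disks of
radius comparable to $v_i$. It shows that $U_\pm\to+\infty$ uniformly on the
segments $\{x=x_i,\ v_i\leq v\leq\Lambda v_i\}$. Therefore
$v\cosh\omega=12(e^{-U_+}+e^{-U_-})$ tends to $0$ uniformly on these segments, and
their length in $M$ tends to $0$. But by Lemma \ref{L.decay}, $\rho$ varies along
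each of them by at least $\log(\Lambda/C_0^2)>0$. This proves Claim 1.

\smallskip\noindent
{\it Claim 2. $\omega$ does not depend on $x$.}

\smallskip
By Claim 1, $\omega$ has a constant sign near each end. If the two signs were
equal, $\omega$ would never vanish, by \eqref{E.sinh} and the strong maximum
principle. Then $\Pr:M\to\h^2$ would be a proper local diffeomorphism, hence a
covering, and $M$ would be a disk. So we may assume that $\omega\to\pm\infty$ as
$t\to\pm h$.

We now use the sliding method \cite{BN}. For $c\in\R$ and small $\varepsilon>0$,
the function $\omega(x+c,t+\varepsilon)-\omega(x,t)$ tends to $+\infty$ at both
ends of the cylinder $-h<t<h-\varepsilon$. By \eqref{E.sinh}, its minimum cannot be
negative. Letting $\varepsilon\to0$, we obtain $\omega(x+c,t)\geq\omega(x,t)$ for
all $x$ and $c$. This proves Claim 2.

\smallskip
Choose $t_0$ with $\omega(t_0)=0$. The level curve $t=t_0$ is closed and has
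constant curvature, so it covers a circle. Moreover $M$ is vertical along it.
Thus $M$ has the same Cauchy data as the catenoid whose waist is this circle. By
analyticity, $M$ is mapped into that catenoid. This map is a proper local
diffeomorphism, hence a finite covering.
\end{proof}

\section{Non-rotational examples in $\h^2\times\R$}\label{S.examples}

This section is devoted to the proof of the following result.

\begin{theo}\label{T.examples}
Let $0<h<\pi/2$ and let $m$ be a sufficiently large integer.
\begin{enumerate}
\item There is a connected, complete, properly embedded minimal surface in
$\h^2\times\R$ with genus $m-1$ and four ends. Each end is a vertical graph. Two
of them are asymptotic to $\pain\h^2\times\{h\}$, and the other two to
$\pain\h^2\times\{-h\}$.
\item If $m$ is odd, there is a connected, complete, properly immersed minimal
surface in $\h^2\times\R$ with exactly two ends, both annular, asymptotic to
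$\pain\h^2\times\{h\}$ and to $\pain\h^2\times\{-h\}$ respectively. It is
non-orientable and has Euler characteristic $-2m$.
\end{enumerate}
In neither case is the image of the surface a catenoid.
\end{theo}

We will join sheets of a covering of the catenoid by $m$ small necks placed along
the waist. The size of the necks is exponentially small in $m$, so we can afford
to lose powers of $m$ in all the estimates. The letters $c,C$ denote positive
constants independent of $m$.

\smallskip
We begin with the Jacobi operator of the catenoid, compare
\cite[Section 2.3]{FMMR}. Let $\Cc$ be the catenoid with $T(a)=h$, and let $\theta$
be the polar angle. Set
\[
d=\sinh a,\qquad s=t/d,\qquad S=h/d,\qquad z=d/\sinh\rho .
\]
The metric of $\Cc$ is $(d/z)^2(ds^2+d\theta^2)$, with $|s|<S$. The function $z(s)$
is even, $z(0)=1$ and $z'^2=(1-z^2)(z^2+d^2)$. It extends smoothly to $[-S,S]$ and is
comparable to $S-|s|$. For the unit normal $\nu$ we have
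${\rm Ric}(\nu,\nu)=-z^2$, and the principal curvatures are $\pm z\coth\rho$. Hence
the Jacobi operator is
\[
L_\Cc=(z/d)^2\Lc,\qquad \Lc=\Delta_0+q,\qquad
\Delta_0=\partial_s^2+\partial_\theta^2,\qquad q=2z^2+d^2 .
\]
Note that $z''+qz=z$.

Let $J$ solve $J''+qJ=0$ with $J(S)=0$ and $J'(S)=-1$. The vertical component of
$\nu$ solves the same equation and does not vanish on $(0,S]$. By Sturm's
separation theorem, $J>0$ on $[0,S)$. Integrating $(J'z-Jz')'=-Jz$, we find
\begin{equation}\label{E.J}
J'(0)=\int_0^SJz\,ds>0 .
\end{equation}
Let $\lambda_0>\lambda_1>\cdots$ be the Dirichlet eigenvalues of $\partial_s^2+q$ on
even functions. Then $\lambda_0=1$, with eigenfunction $z$. By \eqref{E.J}, no
$\lambda_i$ is zero.

\smallskip
We consider two coverings $\Ch\to\Cc$, one for each part of the theorem.

\smallskip\noindent
{\it Case 1.} $\Ch$ is the disjoint union of two copies $\Cc^\pm$ of $\Cc$. We set
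$\ell=2\pi/m$ and $P^\pm=\{(0,j\ell):j\in\Z\}\subset\Cc^\pm$.

\smallskip\noindent
{\it Case 2.} $m$ is odd and $\Ch=(-S,S)\times\R/2\pi(m+1)\Z$. We set
$\ell=2\pi(m+1)/m$, $P^+=\{(0,j\ell):j\in\Z\}$ and
$P^-=\{(0,(j+\frac12)\ell):j\in\Z\}$.

\smallskip
In both cases, above each of the $m$ points $p_j=(0,2\pi j/m)$ of $\Cc$ there is
exactly one point of $P^+$ and one point of $P^-$. In Case 2 this holds because
the translation of $\theta$ by $m\ell/2=\pi(m+1)$ is a deck transformation which
exchanges $P^+$ and $P^-$. Let $P=P^+\cup P^-$ and
\[
r=\min\{1,\ d\cdot{\rm dist}_0(\,\cdot\,,P)\},
\]
where ${\rm dist}_0$ refers to the flat metric $ds^2+d\theta^2$ of $\Ch$. The sign
$\pm$ in a formula will refer to a neighborhood of $P^\pm$.

The maps $s\mapsto-s$, $\theta\mapsto-\theta$ and $\theta\mapsto\theta+\ell$ generate a
group $G$ which acts transitively on $P^+$ and on $P^-$. They are induced by
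isometries of $\h^2\times\R$ which preserve $\Cc$ and $\nu$. {\it Invariant} will
mean invariant under $G$. We regard invariant functions as functions on a compact
flat cylinder $Z$ of height $2S$. Its circumference is $2\pi$ in Case 1, where each
copy of $\Cc$ is treated separately, and $\ell\in[2\pi,4\pi]$ in Case 2.

Let $\mu=2\pi/\ell$. The Dirichlet eigenvalues of $\Lc$ on invariant functions are
the numbers $\lambda_i-\mu^2j^2$, with $i,j\geq0$. For large $m$, they are all at
distance at least $c$ from $0$, with one exception in Case 2. The exception is the
simple eigenvalue $1-\mu^2\sim2/m$, whose eigenfunction is $e=z\cos\mu\theta$.

\begin{lemma}\label{L.Green}
For large $m$ there are a number $\tau\in[e^{-Cm},e^{-cm}]$ and an invariant solution
$\Phi$ of $\Lc\Phi=0$ on $\Ch\setminus P$ such that:
\begin{enumerate}
\item $|\Phi\mp\log(2r/\tau)|\leq Cmr$ where $r\leq d/m$;
\item $|\Phi|\leq Cmz$ where $r\geq\tau$;
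\item in Case 1, $\pm\Phi\geq1$ on $\Cc^\pm\cap\{|s|\leq3S/4,\ r\geq\tau^{2/3}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\it Case 1.} We define $\Phi$ on $\Cc^+$ and take its opposite on $\Cc^-$. Set
\[
\psi(s)=\frac{J(|s|)}{2J'(0)},\qquad \Gamma=\log\big|1-e^{-m(|s|+i\theta)}\big| .
\]
By \eqref{E.J}, $\psi$ is positive on $(-S,S)$. We have $\Lc\psi=\delta_{\{s=0\}}$.
Since $\Gamma+m|s|/2=\log|2\sinh(m(s+i\theta)/2)|$, we also have
$\Delta_0\Gamma=2\pi\sum\delta_{p_j}-m\delta_{\{s=0\}}$.

Let $\Psi$ be the invariant solution of $\Lc\Psi=-q\Gamma$ with $\Psi=-\Gamma$ on
$\partial Z$. The function $\Gamma$ is bounded in $L^3(Z)$, and in $C^2$ near
$\partial Z$, uniformly in $m$. The spectral gap and the $W^{2,3}$ estimate give
$\|\Psi\|_{C^1}\leq C$. Set $\Phi=m\psi+\Gamma+\Psi$. For $r\leq d/m$ we have
\begin{equation}\label{E.b}
\Phi=\log r+b+O(mr),
\end{equation}
with $b=m\psi(0)+\log(m/d)+\Psi(p_0)\in[cm,Cm]$.

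{\it Case 2.} Let $\Gamma$ be the function $\pm\log r$, multiplied by a fixed radial
cutoff function supported near $P$. On $Z$ we have
$\Lc\Gamma=2\pi(\delta_{P^+}-\delta_{P^-})+\gamma$, with $\|\gamma\|_{L^3}\leq C$. Since
$e=\pm1$ on $P^\pm$,
\[
\int_Z\gamma e=-4\pi+(1-\mu^2)\int_Z\Gamma e=-4\pi+O(1/m).
\]
Choose $\kappa$ so that $\gamma+\kappa(1-\mu^2)e$ is orthogonal to $e$. Then
$\kappa\in[cm,Cm]$. The invariant solution of $\Lc\Psi=-\gamma-\kappa(1-\mu^2)e$ which
vanishes on $\partial Z$ is orthogonal to $e$, so $\|\Psi\|_{C^1}\leq C$ as before.
Set $\Phi=\kappa e+\Gamma+\Psi$. This function changes sign under
$\theta\mapsto\theta+\ell/2$. Near $P^+$ it satisfies \eqref{E.b}, with
$b=\kappa+\Psi(0,0)\in[cm,Cm]$.

In both cases we set $\tau=2e^{-b}$, which gives (1). We have $|\Phi|\leq Cm$ for
$r\geq\tau$. Moreover $\Phi$ vanishes on $\partial Z$ and its gradient is at most $Cm$
near $\partial Z$. This gives (2). Item (3) follows from (1) where $r\leq d/m$.
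Elsewhere $\Gamma\geq-C$, so that $\Phi\geq cm-C$ on $\Cc^+\cap\{|s|\leq3S/4\}$.
\end{proof}

From now on, $A\lesssim B$ means that for every $\varepsilon>0$ there is
$C_\varepsilon$ such that $A\leq C_\varepsilon\tau^{-\varepsilon}B$ for all large $m$. In
particular, any fixed power of $m$ or of $|\log\tau|$ is $\lesssim1$.

\begin{lemma}\label{L.outer}
Let $F$ be an invariant function which vanishes for $r<\tau$ and satisfies
$|F|\leq r^{-2}$. The invariant solution of $\Lc v=F$ with $v=0$ on $\partial Z$
satisfies $|v|\lesssim z$.
\end{lemma}

\begin{proof}
We have $\|F\|_{L^1(Z)}\leq Cm^2$ and $|F|\leq\tau^{-2}$. Hence
$\|F\|_{L^p}\leq Cm^2\tau^{-2+2/p}$ for $p>1$. Let $\Delta_0v_0=F$, with $v_0=0$ on
$\partial Z$. Then $\sup|v_0|\leq C_p\|F\|_{L^p}$. Since $\Lc(v-v_0)=-qv_0$ and the
eigenvalues of $\Lc$ are at distance at least $c/m$ from $0$, we get
$\|v-v_0\|_{H^2}\leq Cm\sup|v_0|$. Taking $p$ close to $1$, we obtain
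$\sup|v|\lesssim1$. Finally $|F|\leq C$ for $|s|\geq S/2$, and the $C^1$ estimate at the
boundary gives $|v|\lesssim z$.
\end{proof}

Now we construct an approximately minimal surface. Let $\zeta$ be the signed
distance along the normal geodesics of $\Cc$. Fix a smooth function
$\chi:\R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set
$\chi_\lambda=\chi(r/\lambda)$ and
\[
R=\tau^{2/3},\qquad R'=\tau^{5/6},\qquad
f=\pm\chi_R\,\tau\arccosh(r/\tau)+(1-\chi_R)\,\tau\Phi .
\]
Consider the normal graph $\zeta=f$ over $\Ch\cap\{r\geq\tau\}$. The two boundary
circles lying above the circle $r=\tau$ around $p_j$ have the same image, and we
identify them. We obtain a smooth, connected, invariant immersed surface $\Sigma$.
Indeed, in the coordinates $y=d\cdot(s,\theta-2\pi j/m)$ and $\zeta$, its part
$r\leq R$ near $p_j$ is the Euclidean catenoid
\[
(y,\zeta)=\tau(\cosh\sigma\cos\vartheta,\ \cosh\sigma\sin\vartheta,\ \sigma),
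\qquad r=\tau\cosh\sigma .
\]
We call {\it necks} the $m$ components of $\Sigma\cap\{r\leq8R\}$. On each neck we use
the coordinates $(\sigma,\vartheta)$ defined by
$y=\tau\cosh\sigma\,(\cos\vartheta,\sin\vartheta)$, with $\pm\sigma\geq0$ on the sheet
coming from $P^\pm$.

Since $\Sigma$ is one-sided in Case 2, we work with normal vector fields. On
$\{r\geq2\tau\}$ we identify them with functions on $\Ch$, by means of the unit normal
pointing towards increasing $\zeta$. On a neck we use the continuous unit normal
which agrees with that one for $\sigma>0$. The two conventions differ by the sign
$\pm$.

For a point $x$, let $|u|_{k,x}$ be the $C^{k,1/2}$ norm of $u$ on the ball of center
$x$ and radius $c\,r(x)$, with $c$ small, computed after dividing distances by
$r(x)$. The values of $u$ are not rescaled. At this scale $\Sigma$ and the ambient
space have uniformly bounded geometry, and $r$ and $z$ vary by bounded factors on
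these balls. Let $X_2$ and $X_0$ be the Banach spaces of invariant normal fields
defined by the norms
\[
\|u\|_2=\sup_\Sigma\frac{|u|_{2,x}}{z},\qquad
\|E\|_0=\sup_\Sigma\frac{r^2|E|_{0,x}}{z^2}.
\]
Let $H$ be the mean curvature of $\Sigma$ and $L_\Sigma$ its Jacobi operator. Set
$\Nc=\partial_\sigma^2+\partial_\vartheta^2+2\sech^2\sigma$.

\begin{lemma}\label{L.errors}
We have $\|H\|_0\lesssim\tau^{4/3}$. Moreover,
\begin{align}
|r^2L_\Sigma u-\Nc u|_{0,x}&\lesssim\tau^{2/3}|u|_{2,x}&&\text{on the necks},\label{E.N}\\
r^2|L_\Sigma u-L_\Cc u|_{0,x}&\lesssim\tau^{1/6}z\,|u|_{2,x}&&\text{where }r\geq R'.\label{E.O}
\end{align}
\end{lemma}

\begin{proof}
We apply interior estimates to $L_\Cc\Phi=0$ and to
$\Delta_0(\Phi\mp\log(2r/\tau))=-q\Phi$. By Lemma \ref{L.Green}, for each fixed $k$,
\begin{equation}\label{E.Phi}
|\Phi|_{k,x}\lesssim z\ \ (r\geq2\tau),\qquad
|\Phi\mp\log(2r/\tau)|_{k,x}\lesssim r\ \ (2\tau\leq r\leq8R).
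\end{equation}
Also $\arccosh(r/\tau)=\log(2r/\tau)+O(\tau^2/r^2)$, with the corresponding bounds on
derivatives. Hence, on a neck,
$|f\mp\tau\arccosh(r/\tau)|_{k,x}\lesssim\tau^{5/3}$, and this difference vanishes for
$r\leq R$.

The ambient metric is Euclidean at the origin of the coordinates $(y,\zeta)$, and
$|y|+|\zeta|\leq Cr$ on the neck. So, after dilation by $1/r(x)$, the metric is within
$O(R)$ of the Euclidean one in $C^k$, and the surface is within $\lesssim\tau$ of a
Euclidean catenoid. The Jacobi operator of that catenoid, before dilation, is
$r^{-2}\Nc$. This gives \eqref{E.N} and $r|H|_{0,x}\lesssim R$. Thus
$r^2|H|_{0,x}\lesssim\tau^{4/3}$ on the necks.

Where $r\geq R'$, the dilated surface is the normal graph, over the dilated $\Ch$, of
a function whose $C^k$ norm is $\lesssim\tau z/r\leq\tau^{1/6}z$. This gives \eqref{E.O}.
For $r\geq4R$ we have $L_\Cc f=0$, so only the quadratic terms of the mean curvature
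remain. Therefore $r^2|H|_{0,x}\lesssim r(\tau z/r)^2\leq\tau^{4/3}z^2$.
\end{proof}

\begin{prop}\label{P.inverse}
For large $m$ there is a linear map $K:X_0\to X_2$ such that $L_\Sigma KE=E$ and
$\|KE\|_2\lesssim\|E\|_0$.
\end{prop}

\begin{proof}
It suffices to construct a linear map $K_0:X_0\to X_2$ such that
\[
\|K_0E\|_2\lesssim\|E\|_0,\qquad \|L_\Sigma K_0E-E\|_0\lesssim\tau^{1/6}\|E\|_0 .
\]
Then $L_\Sigma K_0$ is invertible on $X_0$, and we take $K=K_0(L_\Sigma K_0)^{-1}$. Assume
that $\|E\|_0\leq1$.

\smallskip\noindent
{\it Step 1.} On one neck, we solve $\Nc w=r^2\chi_RE$ on the whole cylinder
$\R\times\R/2\pi\Z$. The right-hand side is bounded and supported in $|\sigma|\leq Cm$.
It is even in $y_1$ and in $y_2$, so it contains only the Fourier modes
$\cos2j\vartheta$.

For the mode $j=0$, we solve the ordinary differential equation with zero initial
data at $\sigma=0$. The homogeneous solutions are $\tanh\sigma$ and
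$1-\sigma\tanh\sigma$, so the solution is $O(m^2)$ on the neck. On the sum of the other
modes,
\[
\int|\nabla w|^2-2w^2\sech^2\sigma\geq\frac12\int|\nabla w|^2\geq2\int w^2 .
\]
The Lax--Milgram theorem gives a solution whose $L^2$ norm is $O(\sqrt m)$. By
Schauder estimates, $|w|_{2,x}\lesssim1$ on the neck. We transport $w$ to the other
necks by $G$ and set
\[
u_1=\chi_{2R}\,w,\qquad E'=E-r^{-2}\Nc u_1 .
\]
Then $\|u_1\|_2\lesssim1$, $\|E'\|_0\lesssim1$, and $E'=0$ for $r\leq R$. By \eqref{E.N},
$\|L_\Sigma u_1-(E-E')\|_0\lesssim\tau^{2/3}$.

\smallskip\noindent
{\it Step 2.} We regard $E'$ as a function on all of $\Ch$, equal to $0$ for $r\leq R$.
Lemma \ref{L.outer}, applied to a multiple of $(d/z)^2E'$, gives an invariant
solution of $L_\Cc v=E'$ with $|v|\lesssim z$. By Schauder estimates,
$|v|_{2,x}\lesssim z$. The function $v$ takes a single value on each of the sets $P^\pm$.
We write these values as $\alpha\pm\beta$, with $|\alpha|+|\beta|\lesssim1$. Since
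$L_\Cc v=0$ for $r<R$, interior estimates at scale $R$ give
\begin{equation}\label{E.v}
|v-(\alpha\pm\beta)|_{2,x}\lesssim r/R\qquad\text{for }r\leq R/4 .
\end{equation}

\smallskip\noindent
{\it Step 3.} Let $V$ be the normal field given on $\{r\geq2\tau\}$ by $v-\beta\Phi$. It
satisfies $L_\Cc V=E'$ and $|V|_{2,x}\lesssim z$. Let $W$ be the normal field given on
each neck, in the convention of the neck, by
\[
W=\alpha\tanh\sigma+\beta(1-\sigma\tanh\sigma).
\]
Then $\Nc W=0$ and $|W|_{2,x}\lesssim1$.

Consider the region $R'/2\leq r\leq4R'$. There $|\sigma|=\log(2r/\tau)+O(\tau^2/r^2)$. By
\eqref{E.Phi} and \eqref{E.v}, both $V$ and $W$ are close, in the convention of the
neck, to $\pm\alpha+\beta(1-|\sigma|)$. More precisely,
\begin{equation}\label{E.match}
|V-W|_{2,x}\lesssim R'/R+R'+(\tau/R')^2\lesssim\tau^{1/6}.
\end{equation}
Set $u_2=\chi_{R'}W+(1-\chi_{R'})V$, so that $\|u_2\|_2\lesssim1$. We use \eqref{E.N} and
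\eqref{E.match} where $r\leq3R'$, and \eqref{E.O} where $r\geq3R'$. We obtain
$\|L_\Sigma u_2-E'\|_0\lesssim\tau^{1/6}$. Thus $K_0E=u_1+u_2$ has the required
properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.examples}]
The mean curvature of the normal graph of $u\in X_2$ over $\Sigma$ is
$H+L_\Sigma u+Q(u)$, where $Q$ vanishes to second order at $0$. After dilation by
$1/r(x)$, the geometry is uniformly bounded and $u$ becomes $u/r(x)$. Hence, for
$\|u\|_2,\|u'\|_2\leq c\tau$,
\[
r^2|Q(u)-Q(u')|_{0,x}\leq Cr^{-1}\big(|u|_{2,x}+|u'|_{2,x}\big)|u-u'|_{2,x}.
\]
Since $r\geq\tau$, this gives
\[
\|Q(u)-Q(u')\|_0\leq C\tau^{-1}\big(\|u\|_2+\|u'\|_2\big)\|u-u'\|_2 .
\]
Consider the map $u\mapsto-K(H+Q(u))$ on the ball $\|u\|_2\leq\tau^{5/4}$. By Lemma
\ref{L.errors} and Proposition \ref{P.inverse}, its value at $0$ has norm
$\lesssim\tau^{4/3}$ and its Lipschitz constant is $\lesssim\tau^{1/4}$. For large $m$ it is
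therefore a contraction of this ball. The normal graph $M$ of its fixed point $u$ is
an immersed minimal surface, smooth by elliptic regularity.

As $|f|+|u|\leq Cz$, the surface $M$ is complete and properly immersed, and each of
its ends has the asymptotic boundary of the corresponding end of $\Ch$. The Euler
characteristic of $M$ is $-2m$. In particular $M$ is not a covering of an annulus,
so its image is not a catenoid.

In Case 2, $M$ has two ends. A path in $\Ch$ between the two sheets of a neck,
closed up through that neck, reverses the normal. So $M$ is non-orientable, and (2)
is proved.

In Case 1, $M$ is orientable and has four ends, so its genus is $m-1$. It remains to
prove that $M$ is embedded. By Lemma \ref{L.Green}(3), we have $\pm f\geq\tau$ on
$\Cc^\pm\cap\{|s|\leq3S/4,\ r\geq2\tau\}$. Moreover, after dilation by $1/\tau$, the necks
converge smoothly to a Euclidean catenoid. Hence $\Sigma\cap\{|s|\leq3S/4\}$ has an
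embedded tubular neighborhood of width $c\tau$. Since $|u|\leq\tau^{5/4}$, the
corresponding part of $M$ is embedded.

Let $\rho_0$ be the value of $\rho$ on $\Cc$ at $s=S/2$. For $|s|\geq S/4$, the catenoid has
bounded slope, and both sheets of $M$ are uniformly $C^1$ close to it. Thus
$M\cap\{\rho\geq\rho_0\}$ consists of four vertical graphs over $\{\rho\geq\rho_0\}$, two in
$\{t>0\}$ and two in $\{t<0\}$. The two upper graphs are disjoint above $\rho=\rho_0$, and
both tend to $h$ at infinity. By the maximum principle they are disjoint. The same
holds for the two lower graphs. Finally, $M\cap\{\rho\leq\rho_0\}$ lies in the part of $M$
already shown to be embedded. This proves (1).
\end{proof}

\section{A characterization of the catenoid in $\h^n\times\R$}\label{S.density}

In this section $n\geq2$ is arbitrary, and {\it catenoid} means one of the
rotational minimal hypersurfaces of \cite{NR,BSE} other than a slice. We will use
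the theorem quoted in the Introduction, in the following form.

\begin{theo}[{\cite[Theorems 2.1 and 4.2]{NST}}]\label{T.NST}
Suppose that $M\in\Mc^n_h$ has exactly two ends, which are vertical graphs with
asymptotic boundaries $\pain\h^n\times\{h\}$ and $\pain\h^n\times\{-h\}$. Then $M$ is a
catenoid.
\end{theo}

Let $B(x,R)$ be the ball of $\h^n$ with center $x$ and radius $R$. We show that the
volume of $M$ above $B(x,1)$ always has a limit at infinity, and that this limit
detects the catenoid. The use of Allard's theorem near the asymptotic boundary
follows R. Hardt and F.-H. Lin \cite{HL}. Since $M$ is not area minimizing, the
volume bound has to come from elsewhere, and we get it from the vertical flux.

\begin{theo}\label{T.density}
Let $M\in\Mc^n_h$. The limits
\[
\Theta^\pm=\lim_{x\to\infty}\frac{\vol\big(M^\pm\cap(B(x,1)\times\R)\big)}{\vol B(x,1)}
\]
exist and are positive integers. The density at infinity
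$\Theta=\Theta^++\Theta^-$ satisfies $\Theta<3$ if and only if $M$ is a catenoid.
\end{theo}

\begin{proof}
The level sets of the harmonic function $t$ are compact. So the flux
$F=\int_{\{t=c\}}|\nabla t|$ is finite and does not depend on the regular value $c$. By
the coarea formula,
\begin{equation}\label{E.energy}
\int_M|\nabla t|^2=2hF<\infty .
\end{equation}
Let $\varphi_x\geq0$ be a smooth function on $\h^n$ which depends only on the distance to
$x$, with a profile independent of $x$. We choose it with integral $1$, supported in
$B(x,1)$ and positive on $\overline{B(x,1/2)}$. We lift it to $\h^n\times\R$ and set
$D(x)=\int_{M^+}\varphi_x$.

\smallskip\noindent
{\it Claim 1. $D(x)$ has a finite limit as $x\to\infty$.}

\smallskip
Let $x$ be so far that $B(x,2)\times\R$ does not meet $M\cap\{t=0\}$, and let $\xi$ be a
unit vector at $x$. Let $Y$ be the Killing field of the hyperbolic translations
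along the geodesic tangent to $\xi$. Then $|Y|\leq\cosh1$ on $B(x,1)$, and
$dD(\xi)=-\int_{M^+}Y(\varphi_x)$. The first variation formula for the field
$\varphi_xY$ gives
\[
\int_{M^+}Y(\varphi_x)=\int_{M^+}\langle\overline\nabla\varphi_x,\nu\rangle\langle Y,\nu\rangle ,
\]
where $\overline\nabla$ is the ambient gradient and $\nu$ is a local unit normal. The
vectors $\overline\nabla\varphi_x$ and $Y$ are horizontal, and the horizontal part of $\nu$
has norm $|\nabla t|$. Therefore
\[
|dD(x)|\leq C\int_{M\cap(B(x,1)\times\R)}|\nabla t|^2 .
\]

For large $R$, any two points of $\{\rho\geq R\}$ can be joined in this set by a radial
segment followed by an arc of a great circle of a sphere $\{\rho={\rm const}\}$. Such a
path meets any unit ball in a set of length at most $C$. By Fubini's theorem, the
oscillation of $D$ on $\{\rho\geq R\}$ is at most
$C\int_{M\cap\{\rho\geq R-1\}}|\nabla t|^2$. This tends to $0$ by \eqref{E.energy}, and Claim 1
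follows. We call the limit $\Theta^+$.

\smallskip\noindent
{\it Claim 2. Let $x_i\to\infty$, and let $M_i$ be the image of $M^+$ by a horizontal
isometry taking $x_i$ to the origin. Then $M_i$ converges, as a varifold, to the slice
$\{t=h\}$ with multiplicity $\Theta^+$, and $\Theta^+$ is a positive integer.}

\smallskip
By Claim 1, the $M_i$ have locally bounded volume. Their boundaries diverge, and
$t\to h$ uniformly on their parts above compact sets. By Allard's compactness
theorem, a subsequence converges to a stationary integral varifold supported in the
slice. By the constancy theorem, this varifold is an integer multiple of the slice
(see \cite{Allard,Simon} for both theorems). Testing against the function $\varphi$
centered at the origin shows that the multiple is $\Theta^+$, for every subsequence.

Since $h$ is a limit value of $t$, we may in particular take for $x_i$ the projections
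of points of $M^+$. The monotonicity formula then shows that $\Theta^+\neq0$. This
proves Claim 2.

\smallskip
The same arguments apply to $M^-$, and the first assertion follows.

A catenoid has $\Theta=2$. Conversely, if $\Theta<3$, then $\Theta^+=\Theta^-=1$. By Allard's
regularity theorem, the convergence in Claim 2 is then smooth and graphical. Hence
the image of $M^+$ is a vertical graph above $B(x,1)$ for all distant $x$, and so
above the exterior of a large ball. There the immersion is a finite covering of
this graph, and its degree is $\Theta^+=1$. The same holds for $M^-$. Thus $M$ satisfies
the assumptions of Theorem \ref{T.NST}, and it is a catenoid.
\end{proof}

\begin{coro}\label{C.sheets}
Let $M\in\Mc^n_h$. Suppose that there is a divergent sequence $x_i\in\h^n$ such that
each vertical line through $\bigcup_iB(x_i,1)$ meets $M$ in at most two points. Then
$M$ is a catenoid.
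\end{coro}

\begin{proof}
Let $\nu_t$ be the vertical component of the normal, and set
$A_i=M\cap(B(x_i,1)\times\R)$. By the area formula,
$\int_{A_i}|\nu_t|\leq2\vol B(x_i,1)$. On the other hand $1-|\nu_t|\leq|\nabla t|^2$, and
$\int_{A_i}|\nabla t|^2\to0$ by \eqref{E.energy}. Hence $\Theta\leq2$.
\end{proof}

\begin{remark}\label{R.open}
The surfaces of Theorem \ref{T.examples}(1) have $\Theta^+=\Theta^-=2$. So, for $n=2$, the
least density of a member of $\Mc^2_h$ other than a catenoid is either $3$ or $4$, also
among embedded surfaces. We have not been able to decide which. We also leave open
whether an embedded member of $\Mc^2_h$ with two ends can have infinite genus, and
whether non-rotational examples exist for $n\geq3$.
\end{remark}

\end{document}
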